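# Randomized Data-Oblivious Sorting with 1.795 n log n Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a randomized data-oblivious sorting algorithm that performs $(\kappa+o(1))\,n\log_2 n$ compare-exchanges, where
$$\kappa=\frac{1}{2-\log_2 e}=1.7943\ldots$$
It has depth $O(\log n)$ and fails on any given input with superpolynomially small probability. The best previous constant was $3.72$, due to Leighton and Plaxton. The algorithm is built from the random matchings of Goodrich's randomized Shellsort, and it gets below the constant $2$ that he asked for. We prove that $\kappa$ is optimal among all algorithms built from random matchings between regions whose average size tends to infinity. For arbitrary comparator networks, we raise the lower bound of Kahale *et al.* from $1.12\,n\log_2 n$ to $1.245\,n\log_2 n$.

## 1 Introduction

Shellsort [16] orders an array by comparing elements at a shrinking sequence of offsets. In Goodrich's **randomized Shellsort** [6], the array is cut into regions whose size is the current offset, and nearby regions are compared along random matchings. This algorithm takes $O(n\log n)$ time and sorts each input with probability $1-1/\mathrm{poly}(n)$. It performs about $5cn\log n$ compare-exchanges, where the analysis needs $c$ to be a sufficiently large constant. (Throughout, $\log$ means $\log_2$.)

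Goodrich asks whether the constant factor can be brought down to $2$, and whether the depth can be made polylogarithmic. We show that his random matchings can achieve both at once, and we determine the best constant they can achieve.

### 1.1 Data-Oblivious Sorting

A sorting algorithm is ***data-oblivious*** if it consists of compare-exchanges and rearrangements of cells, all chosen independently of the input values. Its ***size*** is the number of compare-exchanges, and its ***depth*** is the number of parallel rounds of them. Rearrangements are only a convenience, as we explain in Section 4.2. Methods that shuffle secretly and then branch on the outcomes of comparisons (e.g., see [3]) lie outside this model.

Pratt's Shellsort network [15] has depth $O(\log^2 n)$. The AKS network [1] has depth $O(\log n)$, and Zig-zag Sort [7] is a deterministic Shellsort variant of size $O(n\log n)$, but both have very large constants. Du and Wan [5] recently obtained $O(n\log n)$ expected time for classical Shellsort with random offsets, which is not data-oblivious.

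The closest earlier work is that of Leighton and Plaxton [13]. They use a butterfly tournament to build a network of depth about $7.44\log n$ that sorts almost all permutations. After a random shuffle, it sorts any given input with very high probability. Its size, about $3.72\,n\log n$, is the smallest we know of (see [4] for a recent use, and [12] for related probabilistic networks).

In the other direction, counting shows that $(1-o(1))\,n\log n$ comparisons are needed. Kahale, Leighton, Ma, Plaxton, Suel, and Szemerédi [10] improve this to $(1.12-o(1))\,n\log n$ for sorting networks, and they extend their bound to networks that sort only a fraction of their inputs.

### 1.2 Our Results

Let
$$\gamma=1-\frac{\log e}{2}=0.2786\ldots,\qquad \kappa=\frac1{2\gamma}=1.7943\ldots$$
We prove three results.

- **An algorithm (Theorem 4.3).** For any integer $g$ with $\log^2 n\le g\le n$, one can sort with size $\kappa n\log n+O(n\sqrt{\log n\log g})$, depth $O(\log n)$, and failure probability at most $2^{-g}$. For $g=\lceil\log^2 n\rceil$, the same size and failure bounds hold without the AKS network or any expander, at depth $O(\log^2 n)$.

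- **A matching lower bound (Theorem 5.3).** Any algorithm that consists of $o(n\log n)$ random matchings between regions, and that sorts with probability $1-o(1)$, has size at least $(\kappa-o(1))\,n\log n$. The regions may have any sizes and positions. This class contains both Goodrich's algorithm and ours.

- **A general lower bound (Theorem 5.5).** Every data-oblivious algorithm that sorts with probability $1-o(1)$ has size at least $(3\log\frac43-o(1))\,n\log n$, where $3\log\frac43=1.2451\ldots$. In particular, this holds for every sorting network.

The outline of our algorithm comes from Leighton and Plaxton: run a butterfly tournament, place its outputs by their predicted ranks, and recurse on blocks. Our saving comes from a cleanup phase that repairs as much as a $1/\mathrm{polylog}(n)$ fraction of unpredictable outputs, exactly and at negligible cost. The block size is therefore set by the accuracy of a *typical* output, which we compute with an entropy martingale.

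The butterfly recurrence is also that of polar codes on the erasure channel [2], and the number $\gamma$ appears in the study of that recurrence by Hassani, Alishahi, and Urbanke [9].

Our bounds are asymptotic. We make no claim about practical input sizes, and we do not improve the depth constant of [13].

## 2 The Sorting Algorithm

Fix a sufficiently large $n$ and an integer $g$ with $\log^2 n\le g\le n$. The value of $g$ stays the same throughout the recursion. Let $\mathcal S$ be a deterministic sorting network, either that of AKS or that of Pratt, which we apply only to small sets. We may assume that the keys are distinct, since compare-exchanges commute with nondecreasing maps.

### 2.1 Region Compare-Exchange Operations

Let $A_1$ and $A_2$ be disjoint sets of $N$ cells each. A **region compare-exchange** of size $N$ draws a fresh, uniformly random perfect matching between them. For each matched pair, it puts the smaller element in the cell of $A_1$ and the larger in the cell of $A_2$. This is the operation of [6] with a single matching. An ordinary compare-exchange is the case $N=1$.

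### 2.2 The Core Algorithm

Consider a recursive call on an array $A$ of $m\le n$ cells, and set
$$L=\left\lfloor\log\frac{m}{4g^2}\right\rfloor .$$
If $L<2^{12}\log g$, we sort $A$ with $\mathcal S$. Otherwise, let $N=\lfloor m/2^L\rfloor$, so that $4g^2\le N<8g^2$.

We index regions by binary strings. The region $A_\emptyset$ consists of the first $N2^L$ cells, and $A_{s0}$ and $A_{s1}$ are the two halves of $A_s$. After shuffling $A$, we make $L$ passes with halving offsets, each of which compares sibling regions. A cleanup phase then moves every element into its correct block, and we recurse on the blocks. (See Figure 1.)

> **Sort**$(A)$:
>
> 1. **if** $L<2^{12}\log g$, sort $A$ with $\mathcal S$ and **return**.
> 2. Permute $A$ uniformly at random.
> 3. **for** $d=0,1,\dots,L-1$ and each $s\in\{0,1\}^d$, region compare-exchange $A_{s0}$ and $A_{s1}$.
> 4. **for** each assigned region $A_s$, sort it with $\mathcal S$ and keep its middle $N-32g$ elements.
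> 5. Sort the pool, which consists of all elements not kept, with $\mathcal S$.
> 6. Move the kept elements of each assigned region into cells of its block. Write the sorted pool into the remaining cells of $A$, from left to right.
> 7. **Sort** each block recursively.

Figure 1: The algorithm. Blocks and assigned regions are defined in Section 2.3.

### 2.3 The Cleanup Phase

Define distribution functions on $[0,1]$ by
$$F_\emptyset(x)=x,\qquad F_{s0}=1-(1-F_s)^2,\qquad F_{s1}=F_s^2 .$$
For $s\in\{0,1\}^L$, the ***predicted interval*** of $A_s$ is
$$J_s=\left[F_s^{-1}(1/g),\ F_s^{-1}(1-1/g)\right].$$
Each $F_s^{-1}$ is a composition of the maps $\sqrt u$ and $1-\sqrt{1-u}$, so all of these intervals can be found with $O(2^L)$ square roots. Set
$$w=g\,2^{-\gamma L+5\sqrt{L\ln g}},\qquad b=\lceil gwm\rceil .$$
Since $w\ge2^{-L/2}$, we have $w^2m\ge4g^2$ and $b\le2gwm$. Since $L\ge2^{12}\log g$,
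$$\log\frac mb\ \ge\ \log\frac1{2gw}\ \ge\ \gamma L-8\sqrt{L\log g}\ \ge\ \frac L8. \tag{1}$$

Cut $A$ into consecutive ***blocks*** of $b$ cells, the last of which may be shorter. For $s\in\{0,1\}^L$, we ***assign*** $A_s$ to the block with cells $i+1,\dots,j$ if
$$J_s\subseteq\left[\frac im+w,\ \frac jm-w\right].$$
If there is no such block, $A_s$ is unassigned. None of these choices depends on the data. Lemma 4.2 shows that no block receives more kept elements than it has cells, so Step 6 is well defined.

## 3 Analyzing the Region Compare-Exchange Operations

After Step 2, the elements of $A$ are in uniformly random order. Only their relative order matters, so in analyzing one call we may assume that they are independent and uniform on $[0,1]$. Let $f_s=F_s'$. These densities are polynomials, positive on $(0,1)$, and they satisfy
$$f_{s0}=2(1-F_s)f_s,\qquad f_{s1}=2F_sf_s. \tag{2}$$

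### 3.1 The Distribution of a Region

**Lemma 3.1** *After $d$ passes of Step 3, for each $s\in\{0,1\}^d$, the values in $A_s$ are independent and have distribution function $F_s$. The average of $f_s$ over $s\in\{0,1\}^d$ is identically $1$.*

**Proof:** Use induction on $d$. Whichever matching is drawn between $A_{s0}$ and $A_{s1}$, it divides $A_s$ into disjoint pairs of independent values. The minima are then independent with distribution function $F_{s0}$, and the maxima are independent with distribution function $F_{s1}$. The second claim follows from $f_{s0}+f_{s1}=2f_s$. ∎

Let $\varphi_s(u)=f_s(F_s^{-1}(u))$, and let $M_s$ be the maximum of $\varphi_s$ on $[0,1]$.

**Lemma 3.2 (Shape Lemma)** *Each $\varphi_s$ is concave. Consequently,*
$$M_s\min\{u,1-u\}\le\varphi_s(u)\le M_s .$$

**Proof:** We have $\varphi_s'=(\ln f_s)'\circ F_s^{-1}$, so $\varphi_s$ is concave exactly when $\ln f_s$ is. This holds for $s=\emptyset$.

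Suppose that it holds for $s$. As $\varphi_s$ is concave and nonnegative, $\varphi_s(u)/u$ is nonincreasing and $\varphi_s(u)/(1-u)$ is nondecreasing. Thus both
$$(\ln F_s)'=\frac{\varphi_s(F_s)}{F_s}\qquad\text{and}\qquad(\ln(1-F_s))'=-\frac{\varphi_s(F_s)}{1-F_s}$$
are nonincreasing. By (2), $\ln f_{s0}$ and $\ln f_{s1}$ are concave.

The stated bounds hold for every nonnegative concave function on $[0,1]$ with maximum $M_s$. ∎

### 3.2 The Width of a Typical Region

We use the standard Chernoff, Hoeffding, and Azuma inequalities (e.g., see [14]).

**Lemma 3.3 (Narrow-Region Lemma)** *For all but a $1/g$ fraction of the strings $s\in\{0,1\}^L$, the interval $J_s$ has length at most $w$.*

**Proof:** Consider the differential entropy
$$h_s=-\int_0^1 f_s\log f_s=-\int_0^1\log\varphi_s(u)\,du,$$
and put $\theta_s=\int_0^1(2u-1)\log\varphi_s(u)\,du$. Note that $\int_0^1 2u\log(2u)\,du=\gamma$. By (2) and the substitution $u=F_s(x)$,
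$$h_{s1}=-\int_0^1 2u\log\bigl(2u\,\varphi_s(u)\bigr)\,du=h_s-\gamma-\theta_s .$$
In the same way, $h_{s0}=h_s-\gamma+\theta_s$.

Replacing $\varphi_s$ by $\varphi_s/M_s$ does not change $\theta_s$, so the Shape Lemma gives
$$|\theta_s|\le\int_0^1\log\frac1{\min\{u,1-u\}}\,du=1+\log e<3 .$$
Hence, as we append uniformly random bits to $s$, the quantity $h_s+\gamma|s|$ is a martingale that starts at $0$ and has increments bounded by $3$. By Azuma's inequality, for a uniform $s\in\{0,1\}^L$,
$$\Pr\left(h_s>-\gamma L+5\sqrt{L\ln g}\right)\le e^{-(25/18)\ln g}\le\frac1g .$$
Finally, $h_s\ge-\log M_s$, and so the Shape Lemma yields
$$|J_s|=\int_{1/g}^{1-1/g}\frac{du}{\varphi_s(u)}\le\frac g{M_s}\le g\,2^{h_s}.$$
The claim follows from the definition of $w$. ∎

## 4 Analyzing the Core Algorithm

We first show that the cleanup phase is cheap and correct, and then add up the costs over the recursion.

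### 4.1 A Single Call

**Lemma 4.1 (Small-Pool Lemma)** *The pool has at most $34m/g$ elements.*

**Proof:** Call $i/m$ a boundary if $i=0$ or if cell $i$ ends a block. By (1), $gw\le1$, so there are at most $m/b+2\le3/(gw)$ boundaries. The set $U$ of points within distance $2w$ of a boundary therefore has measure at most $12/g$.

If $A_s$ is unassigned, then $J_s$ contains a point within distance $w$ of a boundary. If also $|J_s|\le w$, then $J_s\subseteq U$, and so $\int_Uf_s\ge1-2/g\ge1/2$. The densities $f_s$ average to $1$, so this happens for at most a $24/g$ fraction of the strings $s$. Together with Lemma 3.3, this shows that the unassigned regions hold at most $25m/g$ elements.

The assigned regions contribute at most $32g\,2^L\le8m/g$ elements to the pool. Fewer than $2^L\le m/g$ cells lie outside $A_\emptyset$. ∎

**Lemma 4.2 (Cleanup Lemma)** *Step 6 is well defined. For any input to the call, with probability at least $1-4me^{-2g}$, it puts the element of rank $k$ in the block containing cell $k$, for every $k$.*

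**Proof:** By Lemma 3.1, the number of values of $A_s$ that lie below $J_s$ is binomial with mean $N/g<8g$. By a Chernoff bound, it exceeds $16g$ with probability at most $e^{-8g/3}$. The same holds for the values above $J_s$. If neither event occurs, every kept element of $A_s$ lies in $J_s$.

Next, consider a block with cells $i+1,\dots,j$ to which some region is assigned. By Hoeffding's inequality, each of the following fails with probability at most $e^{-2w^2m}\le e^{-8g^2}$:

- at least $i$ of the $m$ values are less than $i/m+w$;
- at most $j$ of the $m$ values are at most $j/m-w$.

When both hold, every element with value in $[i/m+w,\ j/m-w]$ has rank in $\{i+1,\dots,j\}$.

By a union bound, with probability at least $1-4me^{-2g}>0$, every kept element belongs, by rank, to the block to which its region is assigned. In that case no block is overfull. The number of kept elements per block is the same in every execution, so no block is ever overfull.

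In the same case, the number of pool elements that belong to each block equals the number of cells left vacant in that block. Writing the sorted pool into the vacancies from left to right therefore puts these elements in their correct blocks as well. ∎

### 4.2 The Recursion

**Theorem 4.3** *Let $n$ be sufficiently large, and let $g$ be an integer with $\log^2n\le g\le n$. With the AKS network as $\mathcal S$, the algorithm of Figure 1 has size at most*
$$\kappa\,n\log n+O\bigl(n\sqrt{\log n\,\log g}\bigr)$$
*and depth $O(\log n)$, and it fails on any given input with probability at most $2^{-g}$. With Pratt's network as $\mathcal S$ and $g=\lceil\log^2n\rceil$, the same size and failure bounds hold, and the depth is $O(\log^2n)$.*

**Proof:** Charge the cost of each call equally to its cells. Fix a cell. Let $n=m_0>m_1>\dots>m_k$ be the sizes of the calls that contain it, where the last call returns in Step 1, and let $L_i$ be the value of $L$ in call $i$.

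By (1), $L_{i+1}\le L_i+1-L_i/8\le0.9L_i$ for $i<k$. Hence
$$k=O(\log\log n),\qquad \sum_{i<k}\sqrt{L_i}=O(\sqrt{\log n}).$$
Also by (1),
$$\sum_{i<k}\left(\gamma L_i-8\sqrt{L_i\log g}\right)\le\sum_{i<k}\log\frac{m_i}{m_{i+1}}\le\log n .$$
The total charge to the cell for Step 3 is therefore at most
$$\sum_{i<k}\frac{L_i}2\le\kappa\log n+O\bigl(\sqrt{\log n\log g}\bigr).$$

Suppose that $\mathcal S$ has depth at most $\tau(p)$ on up to $p$ inputs, and hence size at most $p\,\tau(p)$ on $p$ inputs. By Lemma 4.1, Steps 4 and 5 charge the cell at most
$$\tau(8g^2)+34\,\tau(n)/g=\tau(8g^2)+O(1)$$
per call. The last call has $m_k\le g^{O(1)}$ and charges at most $\tau(m_k)$.

For the AKS network, each of these charges is $O(\log g)$. This is $O(\sqrt{L_i\log g})$ for $i<k$, and it is $O(\sqrt{\log n\log g})$ for the last call. For Pratt's network with $g=\lceil\log^2n\rceil$, these charges total $O((\log\log n)^3)$. In both cases $\mathcal S$ performs $O(n\sqrt{\log n\log g})$ compare-exchanges overall, which proves the size bound.

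For $i<k$ we have $\log m_i=O(L_i)$. So call $i$, excluding its recursive calls, has depth $O(L_i)$ with AKS and $O(L_i^2)$ with Pratt. The blocks are sorted in parallel and the $L_i$ decrease geometrically. Adding $\tau(m_k)\le\tau(n)$ gives the depth bounds.

The output is sorted if the conclusion of Lemma 4.2 holds in every call that reaches Step 6. Calls on the same level of the recursion use disjoint cells, so the failure probability is at most $4n\log n\cdot e^{-2g}\le2^{-g-1}$. ∎

The spare factor of $2$ lets us remove all rearrangements, by the usual untangling argument [11, §5.3.4]. Keep a data-independent table that maps logical cells to physical cells. Perform each rearrangement on the table alone. Perform each compare-exchange so that the smaller element goes to the lower physical index, and update the table to match.

A sorted input is then never moved. So, whenever the random choices succeed on the sorted input, the final table is the identity. This at most doubles the failure probability. Theorem 4.3 thus holds for ordinary comparator networks, and by averaging, some fixed network of this size and depth sorts all but a $2^{-g}$ fraction of the permutations.

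## 5 Lower Bounds

We write $H(\cdot)$ for Shannon entropy and $H_2$ for the binary entropy function, so that $\int_0^1H_2=(\log e)/2$. For $|x|\le1$, let
$$\psi(x)=1-H_2\!\left(\frac{1+x}2\right)=\sum_{j\ge1}c_jx^{2j},\qquad c_j=\frac{\log e}{2j(2j-1)} .$$

### 5.1 An Integral Inequality

For $0<t<1$ and $|x|\le\min\{t,1-t\}$, define
$$\Delta(t,x)=2H_2(t)-H_2(t+x)-H_2(t-x).$$
Expanding the logarithms gives
$$\Delta(t,x)=2t\,\psi\!\left(\frac xt\right)+2(1-t)\,\psi\!\left(\frac x{1-t}\right).$$
In particular, $\Delta(t,x)=\Delta(1-t,x)=\Delta(t,-x)$. We need the following inequality of Hardy type.

**Lemma 5.1** *Let $v:[0,1/2]\to[-1,1]$ be a step function, and let $V(t)=\int_0^tv$. Then*
$$\int_0^{1/2}\Delta(t,V(t))\,dt\le\int_0^{1/2}\psi(v(t))\,dt .$$

**Proof:** The power series shows that $\psi(\lambda x)\le\lambda^2\psi(x)$ for $0\le\lambda\le1$. Taking $\lambda=t/(1-t)$ gives
$$\Delta(t,V(t))\le\frac{2t}{1-t}\,\psi\!\left(\frac{V(t)}t\right).$$
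The function $\sqrt\psi$ is convex, being the Euclidean norm of the nonnegative convex functions $\sqrt{c_j}\,|x|^j$. We apply Jensen's inequality and then Cauchy–Schwarz, using $\int_0^t(1-2y)\,dy=t(1-t)$. For $t<1/2$,
$$t^2\,\psi\!\left(\frac{V(t)}t\right)\le\left(\int_0^t\sqrt{\psi(v(y))}\,dy\right)^2\le t(1-t)\int_0^t\frac{\psi(v(y))}{1-2y}\,dy .$$
Thus
$$\Delta(t,V(t))\le\int_0^t\frac{\psi(v(y))}{1/2-y}\,dy.$$
Integrating over $0<t<1/2$ and exchanging the order of integration proves the lemma. ∎

### 5.2 The Optimal Constant for Region Compare-Exchanges

A single compare-exchange can remove a full bit of entropy from an array. The next lemma shows that a large random matching removes at most about $2-\log e\approx0.557$ bits per compare-exchange, however the array is distributed.

**Lemma 5.2 (Entropy Lemma)** *Let $X$ be a random permutation with any distribution. Let $Y$ be the result of a region compare-exchange on two fixed regions $A_1,A_2$ of size $N$, whose matching is independent of $X$. Then*
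$$H(X)-H(Y)\le(2-\log e)N+O\bigl(\sqrt N\log 2N\bigr),$$
*where the implied constant is absolute.*

**Proof:** Number the elements in the two regions $1,\dots,2N$ in increasing order, and define the following.

- Let $\xi_i=+1$ if element $i$ starts in $A_1$, and $\xi_i=-1$ otherwise.
- Let $P$ be the pairing of $\{1,\dots,2N\}$ induced by the matching.
- Let $\omega_i=1$ if the partner of $i$ is smaller than $i$, and $\omega_i=0$ otherwise.

Given $X$, the pairing $P$ is uniform among the $N!$ pairings that join opposite signs. The triple $(Y,\xi,P)$ determines $X$. The vector $\omega$ is a function of $Y$, and it is also a function of $P$. Therefore
$$\begin{aligned}H(X)+\log N!=H(X,P)&\le H(Y)+H(\xi)+H(P\mid\xi,\omega)\\&=H(Y)+H(\xi)+\log N!-H(\omega\mid\xi),\end{aligned}$$
that is,
$$H(X)-H(Y)\le H(\xi)-H(\omega\mid\xi). \tag{3}$$
This settles $N=1$, so assume that $N\ge2$. Put
$$D(t)=\int_0^t\xi_{\lceil2Ny\rceil}\,dy,\qquad G_1(t)=t+D(t),\qquad G_2(t)=t-D(t).$$
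Then $D(1)=0$, and $G_1$ and $G_2$ are nondecreasing from $0$ to $1$. At $t_i=(i-1)/(2N)$, they equal the fractions of the initial elements of $A_1$ and $A_2$, respectively, that are smaller than $i$.

*A lower bound on $H(\omega\mid\xi)$.* Fix $\xi$, and consider an $i$ with $\xi_i=+1$. Let $a$ be the number of elements $j\ge i$ with $\xi_j=+1$, and let $Z$ count those among them whose partner is smaller than $i$.

Permuting the partners of these $a$ elements preserves $Z$, the bits $\omega_1,\dots,\omega_{i-1}$, and the distribution of $P$. So, given $Z$ and these bits, $\omega_i=1$ with probability $Z/a$. It follows that
$$H(\omega_i\mid\omega_1,\dots,\omega_{i-1})\ge E\,H_2(Z/a).$$

The variable $Z$ is hypergeometric, and $Z/a$ has mean $p=G_2(t_i)$ and variance at most $p(1-p)/a$. The difference $H_2(p)-E\,H_2(Z/a)$ is the expected relative entropy of a coin of bias $Z/a$ with respect to one of bias $p$. Bounding relative entropy by the $\chi^2$-divergence, we get
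$$H_2(p)-E\,H_2(Z/a)\le\log e\cdot\frac{\operatorname{Var}(Z/a)}{p(1-p)}\le\frac{\log e}a .$$
(The left side is zero if $p\in\{0,1\}$.) The case $\xi_i=-1$ is symmetric. For each sign, $a$ takes each of the values $1,\dots,N$ once. Hence, for this $\xi$, the entropy of $\omega$ is at least
$$\sum_{\xi_i=+1}H_2(G_2(t_i))+\sum_{\xi_i=-1}H_2(G_1(t_i))-O(\log2N).$$
The two sums together equal
$$\sum_{i=1}^{2N}\bigl[H_2(G_1(t_i))+H_2(G_2(t_i))\bigr]-2\sum_{j=0}^{N-1}H_2(j/N).$$
The functions $H_2\circ G_1$, $H_2\circ G_2$, and $H_2$ each have total variation $2$, so we may replace these sums by integrals with error $O(1)$. Moreover,
$$H_2(G_1(t))+H_2(G_2(t))=2H_2(t)-\Delta(t,D(t)).$$
Averaging over $\xi$ now gives
$$H(\omega\mid\xi)\ge N\log e-2N\,E\!\int_0^1\Delta(t,D(t))\,dt-O(\log2N). \tag{4}$$

*An upper bound on $H(\xi)$.* Let $v_i=E(\xi_i\mid\xi_1,\dots,\xi_{i-1})$ and $v(t)=v_{\lceil2Nt\rceil}$. By the chain rule,
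$$H(\xi)=2N-2N\,E\!\int_0^1\psi(v(t))\,dt .$$
Define $V(t)=\int_0^tv$ for $t\le1/2$, and $V(t)=-\int_t^1v$ for $t>1/2$. Applying Lemma 5.1 to each half of $[0,1]$, with the symmetries of $\Delta$, we have
$$\int_0^1\psi(v(t))\,dt\ge\int_0^1\Delta(t,V(t))\,dt .$$

Since $D(1)=0$, for each $t$ the difference $D(t)-V(t)$ is a linear combination of the $2N$ martingale differences $\xi_i-v_i$. Its coefficients are fixed and are at most $1/(2N)$ in absolute value. These differences are orthogonal and have second moments at most $1$, so
$$E|D(t)-V(t)|\le\frac1{\sqrt{2N}}\le\frac12 .$$
By concavity and symmetry, $|H_2(x)-H_2(y)|\le H_2(|x-y|)$. Jensen's inequality then gives
$$E\,|\Delta(t,D(t))-\Delta(t,V(t))|\le2H_2\bigl(1/\sqrt{2N}\bigr).$$
Consequently,
$$H(\xi)\le2N-2N\,E\!\int_0^1\Delta(t,D(t))\,dt+O\bigl(\sqrt N\log2N\bigr). \tag{5}$$
When we substitute (4) and (5) into (3), the integrals cancel, and the lemma follows. ∎

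A ***region algorithm*** follows a schedule of rearrangements and region compare-exchanges. The schedule may be random, but it is chosen independently of the input and of the matchings.

Goodrich's algorithm is a region algorithm with $O(n(\log\log n)^2)$ region compare-exchanges, if each comparison of its cleanup phase is counted as an operation of size $1$. Counted in the same way, ours has $O(n\sqrt{\log n\log g})$ of them, which is $o(n\log n)$ when $g=n^{o(1)}$.

**Theorem 5.3** *A region algorithm with $o(n\log n)$ region compare-exchanges that sorts a uniformly random permutation with probability $1-o(1)$ has size at least $(\kappa-o(1))\,n\log n$. Hence the optimal size for this class is $(\kappa+o(1))\,n\log n$.*

**Proof:** Fix a schedule whose failure probability is $\epsilon=o(1)$. Let its region compare-exchanges have sizes $N_1,\dots,N_R$, and let $T=\sum_iN_i$. We may assume that $T\le2n\log n$.

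The input has entropy $\log n!$. By Fano's inequality, the output has entropy at most $1+\epsilon\log n!$. Rearrangements preserve entropy. By the Entropy Lemma, the bound $\sqrt N\log2N=O(N^{2/3})$, and Hölder's inequality,
$$(1-\epsilon)\log n!-1\le(2-\log e)\,T+O\bigl(T^{2/3}R^{1/3}\bigr).$$
The last term is $o(n\log n)$, which proves the lower bound. Theorem 4.3 gives the upper bound. ∎

### 5.3 Arbitrary Comparator Networks

Here we follow the approach of Kahale *et al.* [10], who count comparisons between a zero and a one, and who gave evidence that this approach could go beyond their constant $1.12$. Our contribution is the potential function
$$\Phi(p)=H_2(p)+4\beta\,p(1-p),\qquad\beta=5-3\log3=0.2451\ldots,$$
together with the next lemma. The function $\Phi$ is concave and symmetric about $1/2$, with $\Phi(0)=0$ and $\Phi(1/2)=3\log\frac43$.

**Lemma 5.4 (Collision Lemma)** *If $p,q\in[0,1]$ and $pq\le x\le\min\{p,q\}$, then*
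$$\Phi(p)+\Phi(q)-\Phi(x)-\Phi(p+q-x)\le p+q-2x .$$

**Proof:** The left side is convex in $x$ and vanishes at $x=\min\{p,q\}$. The right side is linear and nonnegative. It therefore suffices to treat $x=pq$, and by continuity we may take $0<p,q<1$. Put
$$y=(1-p)(1-q),\quad a=p(1-q),\quad a'=q(1-p),\quad z=x+y,\quad c=a+a'=1-z .$$
Then $aa'=xy$, and the right side of the claim is $c$.

The quadratic part of $\Phi$ contributes $8\beta xy$ to the left side. For the entropy part, note that $H_2(p)+H_2(q)$ is the entropy of the distribution $(x,y,a,a')$ and that $p+q-x=1-y$. So this part contributes
$$cH_2(a/c)-\bigl[c\log c-(1-x)\log(1-x)-(1-y)\log(1-y)\bigr].$$
As a function of $x$ and $y$, the bracket vanishes on both axes and has mixed derivative $(\log e)/(1-x-y)$. It therefore equals $xy\,K(x,y)$, where
$$K(x,y)=\int_0^1\!\!\int_0^1\frac{\log e}{1-xs-yt}\,ds\,dt .$$
The claim thus becomes
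$$xy\,\bigl(8\beta-K(x,y)\bigr)\le c\,\psi\!\left(\frac{a-a'}c\right). \tag{6}$$

Since $K$ is convex and symmetric, $K(x,y)\ge k(z)$, where $k(z)=K(z/2,z/2)$. The function $k$ is increasing, and $k(1/2)=40-24\log3=8\beta$. This proves (6) for $z\ge1/2$.

Suppose that $z<1/2$. Then $xy\le1/16$. Also, $k'\le4\log e$ on $[0,1/2]$. So the left side of (6) is at most $\frac14(\frac12-z)\log e$. By the first term of the series for $\psi$, and since $c\le1$, the right side is at least
$$\frac{\log e}2(a-a')^2=\frac{\log e}2(c^2-4xy)\ge\frac{\log e}2(c^2-z^2)=\left(\frac12-z\right)\log e .$$
This proves (6). ∎

**Theorem 5.5** *Every data-oblivious algorithm that sorts a uniformly random permutation with probability $1-o(1)$ has size at least $(3\log\frac43-o(1))\,n\log n$.*

**Proof:** Fix the random choices so that the failure probability is $\epsilon=o(1)$, and let the inputs be independent and uniform on $[0,1)$. Say that a compare-exchange ***splits at level*** $j$ if its two values agree in their first $j$ binary digits and differ in the next. Each compare-exchange splits at no more than one level.

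Fix an integer $j$ with $0\le j\le\log n-2\log\log n$, and condition on the $j$-digit prefix of every input. This determines the prefix in every cell at every time. Consider the $(j+1)$-st digits, which start as independent fair bits. A compare-exchange between different prefixes moves these digits in a predetermined way. One between equal prefixes replaces them by their AND and their OR. The digit in each cell is therefore always a monotone function of the initial digits.

Define the potential to be the sum of $\Phi(p)$ over all cells, where $p$ is the conditional probability that the cell's digit is $1$. It starts at $n\Phi(1/2)$, and only compare-exchanges between equal prefixes change it.

Consider such an operation, with input probabilities $p$ and $q$, and let $x$ be the probability that both digits are $1$. Harris's inequality [8] states that increasing functions of independent bits are nonnegatively correlated, so $x\ge pq$. The output probabilities are $x$ and $p+q-x$. By the Collision Lemma, the potential falls by at most $p+q-2x$, which is the conditional probability that the operation splits at level $j$.

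To bound the final potential, we guess the output digits from the prefixes. If the output is sorted, the $n_\sigma$ elements with prefix $\sigma$ occupy a known interval of cells. Guess $0$ for the first $\lfloor n_\sigma/2\rfloor$ of these cells and $1$ for the rest.

For a sorted output, the number of errors in this interval is $|Z_\sigma-\lfloor n_\sigma/2\rfloor|$, where $Z_\sigma$ counts the inputs with prefix $\sigma0$. This quantity has conditional mean at most $\sqrt{n_\sigma}$, and $\sum_\sigma\sqrt{n_\sigma}\le\sqrt{2^jn}\le n/\log n$. So, averaging over the prefixes, the expected fraction of wrong guesses is at most $\epsilon+1/\log n$.

By symmetry, each cell contributes to the final potential the value of $\Phi$ at its conditional error probability. By concavity, the expected final potential is at most $n\Phi(\epsilon+1/\log n)=o(n)$.

Thus the expected number of compare-exchanges that split at level $j$ is at least $(\Phi(1/2)-o(1))\,n$, uniformly in $j$. Summing over $j$ completes the proof. ∎

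## 6 Conclusion and Open Problems

Random matchings between regions can sort with $(\kappa+o(1))\,n\log n$ compare-exchanges, where $\kappa=1/(2-\log e)$, and they can do no better when the average region size tends to infinity. For unrestricted comparator networks, we have not determined the optimal constant. We have narrowed its range from $[1.12,\,3.72]$ to $[1.245,\,1.795]$. Several questions remain.

- Is $\kappa$ optimal for all networks that sort almost all permutations? We conjecture that it is. The proof of Lemma 5.2 relies on the randomness of the matching, so it does not apply to a fixed layer of comparators.
- Can size $(\kappa+o(1))\,n\log n$ be combined with depth below $4\log n$?
- Is there a version of the cleanup phase that keeps the size below $2n\log n$ at practical values of $n$?

## References

[1] M. Ajtai, J. Komlós, and E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica*, 3:1–19, 1983.

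[2] E. Arıkan. Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels. *IEEE Trans. Inform. Theory*, 55(7):3051–3073, 2009.

[3] G. Asharov, T.-H. H. Chan, K. Nayak, R. Pass, L. Ren, and E. Shi. Bucket oblivious sort: An extremely simple oblivious sort. In *SOSA*, 2020. arXiv:2008.01765.

[4] A. Condon, D. Doty, N. Kornerup, D. Soloveichik, and D. Wolpert. The thermodynamic complexity of circuits. arXiv:2610.33193, 2026.

[5] C. Du and Z. Wan. Shellsort with $O(n\log n)$ average-case complexity. arXiv:2611.27671, 2026.

[6] M. T. Goodrich. Randomized Shellsort: A simple data-oblivious sorting algorithm. *J. ACM*, 58(6), 2011. arXiv:0909.1037.

[7] M. T. Goodrich. Zig-zag Sort: A simple deterministic data-oblivious sorting algorithm running in $O(n\log n)$ time. In *STOC*, 2014. arXiv:1403.2777.

[8] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.*, 56:13–20, 1960.

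[9] S. H. Hassani, K. Alishahi, and R. Urbanke. Finite-length scaling for polar codes. *IEEE Trans. Inform. Theory*, 60(10), 2014. arXiv:1304.4778.

[10] N. Kahale, T. Leighton, Y. Ma, C. G. Plaxton, T. Suel, and E. Szemerédi. Lower bounds for sorting networks. In *STOC*, 1995.

[11] D. E. Knuth. *Sorting and Searching*, volume 3 of *The Art of Computer Programming*. Addison-Wesley, 1973.

[12] T. Leighton, Y. Ma, and T. Suel. On probabilistic networks for selection, merging, and sorting. *Theory Comput. Syst.*, 30, 1997.

[13] T. Leighton and C. G. Plaxton. Hypercubic sorting networks. *SIAM J. Comput.*, 27(1):1–47, 1998.

[14] M. Mitzenmacher and E. Upfal. *Probability and Computing*. Cambridge University Press, 2005.

[15] V. R. Pratt. *Shellsort and Sorting Networks*. PhD thesis, Stanford University, 1972.

[16] D. L. Shell. A high-speed sorting procedure. *Commun. ACM*, 2(7):30–32, 1959.
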